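# Generic Betti numbers of Gorenstein algebras of large odd socle degree, and an exponential bound for the minimal resolution conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all graded Betti numbers of a general Artinian Gorenstein algebra of odd socle degree $s$ in $d$ variables, in characteristic zero. The result holds for $s\ge d$ when $d$ is even, and for $s\ge 2d+O(\log d)$ when $d$ is odd. In this range Boij's conjecture holds except for an explicit family of parity exceptions, in which exactly one extra pair of syzygies occurs. The same method proves the minimal resolution conjecture for $r$ general points of $\mathbb P^c$ whenever $r\ge Cc^34^c$, with $C$ an absolute constant.

## 1. Introduction

Let $K$ be algebraically closed of characteristic zero, let $V$ be a vector space of dimension $d=c+1$, and let $S=\operatorname{Sym}V$. By Macaulay duality, the graded Artinian Gorenstein quotients of $S$ of socle degree $s$ are the algebras $A_\varphi=S/\operatorname{ann}\varphi$ with $0\ne\varphi\in S_s^*$.

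For general $\varphi$ and even $s$, the minimal resolution of $A_\varphi$ is linear except at its two ends. El Khoury and Kustin [EK1] constructed it explicitly, and in [EK2] they ask for the generic resolution in odd socle degree. In that case even the Betti numbers have been unknown.

Let $s=2n-1$ with $n\ge2$, and let $\varphi$ be general. Then $\operatorname{ann}\varphi$ vanishes in degrees below $n$. By self-duality, the minimal resolution has the form
$$0\to S(-2n-d+1)\to F_{d-1}\to\dots\to F_1\to S,\qquad F_i=S(-n-i+1)^{b_i}\oplus S(-n-i)^{b_{d-i}}.$$
The Hilbert function forces $b_i\ge\bar b_i$, where
$$\bar b_i=\max\left\{0,\ \frac{n\,(d+1-2i)}{(n+i-1)(n+d-i)}\binom{d-1}{i-1}\binom{n+d-1}{n}\right\}.$$
Boij [B, Conjecture 3.13] conjectured that equality holds for $d\ge4$.

### Previous results

- The Betti numbers are known for $d\le4$ [B, MM].
- For $n=2$ they follow from Voisin's theorem on general canonical curves [V], by Artinian reduction.
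- Migliore and Miró-Roig [MM, Proposition 3.13] proved the conjecture for even $d$ and $n\gg0$. For odd $d$ they obtained only bounds [MM, Remark 3.14].
- Boij, De Negri, De Stefani and Rossi [BDDR] proved that $b_{d-1}=0$ for $d\ge4$. That is, the ideal is generated in degree $n$.
- Kunte [Ku, Corollary 5.6 and Remark 5.7] disproved the conjecture for special pairs $(d,n)$. The failure is in the middle of the resolution.

To my knowledge, there was no odd $d\ge5$ for which the Betti numbers were known for infinitely many $n$.

### New results

Put $n_0(d)=\max\{1000,\ d+6\log_2d+18\}$.

**Theorem A.** *Let $d\ge4$ and $n\ge2$, and let $\varphi\in S_{2n-1}^*$ be general.*

1. *If $1\le q\le\min\{n-2,\ (d-2)/2\}$, then $b_{q+1}=\bar b_{q+1}$ and $b_{d-q}=0$. Hence, if $2n-1\ge d$, then $b_i=\bar b_i$ for all $i\ne(d+1)/2$. In particular, Boij's conjecture holds for even $d$ whenever the socle degree is at least $d$.*

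2. *Let $d=2k+1$ and $n\ge n_0(d)$. Let $2^a$ be the least power of two greater than $k$. Then the remaining Betti number is*
$$b_{k+1}=\begin{cases}1&\text{if $k$ is odd and $2^a$ divides $n+k$,}\\ 0&\text{otherwise.}\end{cases}$$

For example, the exceptional values are $n\equiv1\pmod4$ when $d=7$, and $n\equiv3\pmod 8$ when $d=11$. There are none when $d\equiv1\pmod4$. Outside the exceptional cases, the resolution in (2) is pure, with degree sequence
$$0,\ \ n,\dots,n+k-1,\ \ n+k+1,\dots,n+2k,\ \ 2n+2k .$$
The idea that self-duality imposes parity conditions goes back to Buchsbaum and Eisenbud for $d=3$, and to Kunte in higher codimension. The new content of (2) is that there is no other obstruction.

The second result concerns Lorenzini's minimal resolution conjecture (MRC) [Lo]. It predicts that the graded Betti numbers of $r$ general points in $\mathbb P^c$ satisfy $\beta_{i,j}\beta_{i+1,j}=0$. It is known for $c\le4$, and it fails for some $r$ whenever $c\ge6$ and $c\neq9$; see [EP, EPSW]. Hirschowitz and Simpson [HS] proved it for $r\gg c$. The threshold usually quoted for their argument is $6^{c^3\log c}$, and I know of no better one.

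**Theorem B.** *Let $c\ge4$.*

1. *Let $1\le p\le c-1$ and $n\ge10$, and suppose that*
$$\frac{n}{n+p}\binom{n+c}{c}\ \ge\ \left(8cn\binom cp\right)^2. \tag{$*$}$$
*Then for every $r$, the evaluation of $H^0(\mathbb P^c,\Omega^p(p+n))$ at $r$ general points has maximal rank.*

2. *There is an absolute constant $C$ such that the MRC holds for $r$ general points of $\mathbb P^c$ whenever $r\ge Cc^34^c$. For $c\ge100$ one may take $C=512$.*

Theorem A does not settle every pair $(d,n)$. For each $d\ge5$ it leaves $O(d)$ values of $n$ open. The constants have not been optimized.

### Method

Section 3 uses the stationarity lemma of Blomenhofer and Casarotti [BC1, BC2], which has antecedents in work of Ådlandsvik and Nenashev. It gives maximal rank up to a bounded error. This suffices for Theorem A(1), where we pass from points to Gorenstein algebras as in [B, MM]. It cannot show that a square matrix is invertible.

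The main new step removes the error. We specialize groups of points to copies of a nodal curve with two loops. In the limit, one point of each group becomes a condition on derivatives, in the spirit of the differential Horace method. The monodromy of $\Omega^p$ around the loops lets us vary this condition through a spanning set of matrices, while all other conditions stay fixed. Each copy of the curve can then repair one unit of rank defect.

## 2. Koszul cycles

Points of $\mathbb P^c$ are represented by nonzero vectors $x\in V^*$. Let $\kappa$ be the Koszul differential on $\bigwedge V\otimes S$. Fix $n\ge1$. For $0\le p\le c$ put
$$Z_p=\ker\kappa\cap\Big(\bigwedge\nolimits^pV\otimes S_n\Big)=\kappa\Big(\bigwedge\nolimits^{p+1}V\otimes S_{n-1}\Big)=H^0(\Omega^p(p+n)).$$
This is the irreducible $GL(V)$-module of hook shape $(n,1^p)$. Its dimension is
$$\dim Z_p=\binom{n+c}{n+p}\binom{n+p-1}{p}=\binom cp\rho_p,\qquad \rho_p:=\frac n{n+p}\binom{n+c}c. \tag{2.1}$$
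We view $\alpha\in Z_p$ as a polynomial map $V^*\to\bigwedge^pV$. Evaluation at $x$ is a surjection
$$\mathrm{ev}_x:Z_p\to E_x:=\bigwedge\nolimits^p(\ker x).$$

### Points

Let $\Gamma$ consist of $r$ general points, where $\binom{n+c-1}c\le r<\binom{n+c}c$, and let $I$ be its ideal. Then $I_{n-1}=0$ and $H^1(\mathcal I_\Gamma(n))=0$. So for $i\ge1$, the number $\beta_{i,j}(S/I)$ vanishes unless $j-i\in\{n-1,n\}$.

Tensor the sequence
$$0\to\Omega^p(p)\to\bigwedge\nolimits^pV\otimes\mathcal O\to\Omega^{p-1}(p)\to0$$
with $\mathcal I_\Gamma(n)$, and compute Tor by the Koszul complex. For $1\le p\le c$ this gives the standard formulas
$$\beta_{p+1,p+n}=\dim\ker\Big(Z_p\to\bigoplus_{x\in\Gamma}E_x\Big),\qquad \beta_{p,p+n}=\dim\operatorname{coker}\Big(Z_p\to\bigoplus_{x\in\Gamma}E_x\Big).\tag{2.2}$$
Thus the MRC says that these maps have maximal rank.

### Gorenstein algebras

Fix $0\neq\omega\in\bigwedge^dV$ and let $p+q=c$. For $\alpha\in Z_p$ and $\beta\in Z_q$, the product $\alpha\wedge\beta$ is a cycle in $\bigwedge^cV\otimes S_{2n}$. Hence $\alpha\wedge\beta=[\alpha,\beta]\,\kappa(\omega)$ for a unique $[\alpha,\beta]\in S_{2n-1}$. Define
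$$B_\varphi:Z_p\times Z_q\to K,\qquad B_\varphi(\alpha,\beta)=\varphi([\alpha,\beta]).$$
This pairing is linear in $\varphi$. It is the Koszul flattening of [LO], with its universal kernels divided out. For $p=q$ it is symmetric when $p$ is even and alternating when $p$ is odd.

Let $\varphi_x\in S_{2n-1}^*$ be evaluation at $x$. Then
$$B_{\varphi_x}(\alpha,\beta)=\langle\alpha(x),\beta(x)\rangle_x,\tag{2.3}$$
where $\langle\ ,\ \rangle_x$ is the perfect pairing $\bigwedge^p(\ker x)\times\bigwedge^q(\ker x)\to\bigwedge^c(\ker x)\cong K$.

**Lemma 2.1.** *For general $\varphi$ and $p\le c-1$, the number $b_{p+1}$ is the dimension of the kernel of $B_\varphi$ in $Z_p$.*

*Proof.* Let $I=\operatorname{ann}\varphi$. Since $I_{n-1}=0$,
$$\operatorname{Tor}_{p+1}(A_\varphi,K)_{p+n}=\operatorname{Tor}_p(I,K)_{p+n}=Z_p\cap\Big(\bigwedge\nolimits^pV\otimes I_n\Big).$$
For $\theta\in\bigwedge^{q+1}V$, write $\alpha\wedge\theta=\omega\otimes\alpha_\theta$. Then $[\alpha,\kappa(\theta\otimes g)]=\pm\alpha_\theta g$ for $g\in S_{n-1}$. So $\alpha$ lies in the kernel exactly when $\varphi(\alpha_\theta S_{n-1})=0$ for all $\theta$. This means that all coefficients of $\alpha$ lie in $I_n$. ∎

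By (2.1), $\bar b_{p+1}=\max\{0,\dim Z_p-\dim Z_q\}$. So Boij's conjecture says that the general $B_\varphi$ has maximal rank. Rank is lower semicontinuous, so it suffices to exhibit one $\varphi$ with the desired rank. The equality $b_1=\bar b_1$ is immediate from the Hilbert function.

## 3. Stationarity and the proof of Theorem A(1)

Fix $p$, and write
$$Z=Z_p,\qquad e=\binom cp,\qquad \rho=\rho_p,\qquad D=\dim Z=e\rho,\qquad G=GL(V).$$
A *sum of general translates* of subspaces $W_i\subset Z^*$ means $\sum g_iW_i$ for a general tuple $(g_i)$ of elements of $G$. We include a proof of the form of the stationarity lemma that we need.

**Lemma 3.1.** *Let $W_1,\dots,W_N\subset W^+\subset Z^*$ and $F\subset Z^*$ be subspaces. Let $X_j$ be a sum of general translates of $W_1,\dots,W_N$ and of $j$ copies of $W^+$. Put $\nu_j=\dim(F\cap X_j)$.*

*If $\nu_{j+1}=\nu_j>0$, then $X_j=Z^*$. Consequently, if $\nu_0>0$, then $X_{\dim F-1}=Z^*$.*

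*Proof.* By enlarging the list of the $W_i$, we may assume $j=0$. Write $X(\mathbf g)=\sum g_iW_i$.

Let $(\mathbf g,h)\in G^{N+1}$ be general, and obtain $\mathbf g'$ from $\mathbf g$ by replacing one entry with $h$. Both $F\cap X(\mathbf g)$ and $F\cap X(\mathbf g')$ lie in $F\cap(X(\mathbf g)+hW^+)$. All three spaces have dimension $\nu_0$, so they coincide.

Thus the rational map $\mathbf g\mapsto F\cap X(\mathbf g)$ is independent of each variable. It is therefore constant, with some value $F_0\ne0$. So $F_0\subset X(\mathbf g)$ for $\mathbf g$ in a dense open set $U$.

For any $h\in G$ it follows that $hF_0\subset X(\mathbf g)$ for $\mathbf g\in hU$. Since $Z^*$ is irreducible, finitely many translates $hF_0$ span it. Hence $X(\mathbf g)=Z^*$ for general $\mathbf g$.

The last assertion follows because $\nu_j$ is nondecreasing and at most $\dim F$. ∎

**Corollary 3.2.** *The evaluation of $Z$ at $r$ general points is surjective if $r<\rho-\frac{e-3}2$, and injective if $r>\rho+\frac{e-3}2$.*

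*Proof.* Apply Lemma 3.1 with $N=0$ and $W^+=F=\mathrm{ev}_x^*(E_x^*)$. The nondecreasing sequence $\nu_j$ takes each of the values $1,\dots,e-1$ at most once. It equals $e$ exactly when $X_j=Z^*$. Moreover $D=\sum_{j\ge0}(e-\nu_j)$.

If the evaluation is not surjective, then $\nu_{r-1}\ge1$, so $D\le(r-1)e+\binom e2$. If it is not injective, then $\nu_r\le e-1$, so $D\ge(r+1)e-\binom e2$. Dividing by $e$ gives the two claims. ∎

**Lemma 3.3.** *Let $q\ge1$, $c\ge2q+1$, $n\ge q+2$ and $p=c-q$. Then $\rho_q-\rho_p\ge\binom cq$.*

*Proof.* We have
$$\rho_q-\rho_p=\frac{(c-2q)\,n}{(n+p)(n+q)}\binom{n+c}c.$$
Replacing $n$ by $n+1$ multiplies this by at least $n(n+c+1)/(n+1)^2\ge1$. So we may assume $n=q+2$. Then
$$\frac{\rho_q-\rho_p}{\binom cq}=\lambda\,\frac{\binom{c+q}q}{\binom cq}\ge\lambda\Big(1+\frac qc\Big)^q,\qquad \lambda=\frac{(c-2q)(c+q+1)(c+q+2)}{2(q+1)^2(c+2)}.$$
We check four cases.

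- If $c\ge3q+1$, then $\lambda\ge1$.
- If $2q+2\le c\le3q$, then $\lambda\ge\frac3{q+1}$ and $(1+q/c)^q\ge1+q/3$.
- If $c=2q+1$ and $q\ge3$, then $\lambda\ge\frac3{2(q+1)}$ and $(1+q/c)^q\ge(10/7)^q\ge\frac23(q+1)$.
- If $(c,q)=(3,1)$ or $(5,2)$, the claim reads $3\ge3$ or $12\ge10$. ∎

**Proof of Theorem A(1).** Put $p=c-q$, so that $e=\binom cp=\binom cq$. By Lemma 3.3, the open interval
$$\Big(\rho_p+\tfrac{e-3}2,\ \rho_q-\tfrac{e-3}2\Big)$$
has length at least $3$. Choose an integer $r$ in it, and general points $x_1,\dots,x_r$.

By Corollary 3.2, evaluation at these points is injective on $Z_p$ and surjective on $Z_q$. By (2.3), the pairing $B_\varphi$ for $\varphi=\sum\varphi_{x_i}$ has zero kernel in $Z_p$. So the general $B_\varphi$ has maximal rank. Lemma 2.1 gives $b_{p+1}=0$ and $b_{q+1}=\bar b_{q+1}$. ∎

## 4. A curve with two loops

In Sections 4–6 we assume $c\ge4$, $1\le p\le c-1$ and $n\ge10$. Put
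$$\mathcal E=\Omega^p(p+n),\qquad \mu=cn-p,\qquad m=4\mu-1.$$

Suppose that $x_1,x_2$ are points of a curve $Y$, and write $E_j=E_{x_j}$. Call a set $\Delta\subset Y$ of $m-1$ points *admissible* if the evaluation of $H^0(\mathcal E|_Y)$ at $\Delta\cup\{x_1\}$ is bijective. In that case define the *transfer map*
$$T_\Delta:E_1\to E_2$$
by sending the value at $x_1$ of a section vanishing on $\Delta$ to its value at $x_2$.

**Proposition 4.1.** *There is a nodal union $Y\subset\mathbb P^c$ of four rational normal curves, with distinct smooth points $x_1,x_2$, such that $h^0(\mathcal E|_Y)=me$ and the maps $T_\Delta$ span $\operatorname{Hom}(E_1,E_2)$.*

*Proof.* **Step 1: one rational normal curve.** Such a curve $C$ identifies $V$ with the binary forms of degree $c$. Let $R$ be the space of binary forms of degree $c-1$. For $x\in C$ we have $\ker x=l_xR$, where $l_x$ is a binary linear form vanishing at $x$. Therefore
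$$\Omega^1(1)|_C\cong R\otimes\mathcal O_{\mathbb P^1}(-1),\qquad \mathcal E|_C\cong\bigwedge\nolimits^pR\otimes\mathcal O_{\mathbb P^1}(\mu).$$
For $x,y\in C$, let $\tau_{yx}:E_x\to E_y$ be the $p$-th exterior power of the map $l_xf\mapsto l_yf$. It is well defined up to a nonzero scalar.

Sections of $\mathcal E|_C$ are $\bigwedge^pR$-valued binary forms of degree $\mu$. Lagrange interpolation gives the following facts, in which all points are distinct.

(a) A section vanishing at $\mu$ given points is determined by its value $u$ at $x$, and $u$ is arbitrary. Its value at $y$ is $\gamma\,\tau_{yx}u$. The scalar $\gamma$ is nonzero and is a nonconstant function of the given points.

(b) A section vanishing at $\mu-1$ given points is determined by its values $u$ at $x$ and $u'$ at $y$, and these are arbitrary. Its value at a third point $z$ is $\gamma_1\tau_{zx}u+\gamma_2\tau_{zy}u'$, with nonzero scalars $\gamma_1,\gamma_2$.

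**Step 2: one loop.** Take coordinates $y_0,\dots,y_c$. Let $C$ be the curve $(1:z:\dots:z^c)$, and let $P$ and $Q$ be its points $z=0$ and $z=\infty$. Put $C'=hC$, where $h$ is general in the connected group fixing the points $P$ and $Q$.

This group is transitive on the complement of the line $PQ$. It is also transitive on the other lines through $P$, and on the other lines through $Q$. The curve $C$ meets the line $PQ$ only at $P$ and $Q$, and is not tangent to it. Since $c>2$, a dimension count shows that $C\cap C'=\{P,Q\}$, with distinct tangent lines at both points.

Write $\tau'$ for the maps of Step 1 on $C'$, and consider the monodromy
$$M=\tau_{PQ}\tau'_{QP}\in GL(E_P).$$
For $h=\operatorname{diag}(h_0,\dots,h_c)$, it is the $p$-th exterior power of the map $y_i\mapsto(h_i/h_{i-1})y_i$ on $\ker P=\langle y_1,\dots,y_c\rangle$. Its eigenvalues are distinct for suitable $h_i$. Hence they are distinct for general $h$.

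Let $Y_0=C\cup C'$, and choose smooth points $x\in C$ and $x'\in C'$ of $Y_0$. Consider the sections of $\mathcal E|_{Y_0}$ that vanish at $\mu-1$ general points of $C$ and $\mu$ general points of $C'$. By (a) and (b), they are parametrized by their value $u\in E_P$. Up to nonzero scalars, their values at $x$ and $x'$ are
$$\tau_{xP}(\lambda+M)u\qquad\text{and}\qquad\tau'_{x'P}u.$$
By (a), the scalar $\lambda$ takes infinitely many values as the points on $C'$ move. So for a general choice, the value at $x$ determines the section. The resulting transfer map $E_x\to E_{x'}$ is a nonzero multiple of
$$\tau'_{x'P}(\lambda+M)^{-1}\tau_{xP}^{-1}.$$

Transport an eigenbasis of $M$ to bases $(u_i)$ of $E_x$ and $(u_i')$ of $E_{x'}$. The eigenvalues $\lambda_i$ of $M$ are distinct, so the rational functions $(\lambda+\lambda_i)^{-1}$ are linearly independent. Hence these transfer maps span the space of all diagonal maps. That space has basis $u_i'\otimes u_i^*$, $1\le i\le e$.

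**Step 3: two loops.** Choose $g\in G$ general subject to $gx=x'$. Put
$$Y=Y_0\cup gY_0,\qquad x_1=x,\qquad x_2=gx'.$$
The stabilizer of $x'$ is transitive on its complement and on the lines through it. So the two halves of $Y$ meet only at $x'$, and they form a node there.

Let $\Delta$ be the union of two sets chosen as in Step 2, one on each half. It has $2(2\mu-1)=m-1$ points. By Step 2, evaluation at $\Delta\cup\{x_1\}$ is injective on $H^0(\mathcal E|_Y)$. On the other hand, $Y$ has four components and five nodes, so
$$h^0(\mathcal E|_Y)\ge(4(\mu+1)-5)e=me.$$
Thus equality holds and $\Delta$ is admissible.

The map $T_\Delta$ is the composite of the transfer maps of the two halves, and these can be chosen independently. So the span of the $T_\Delta$ contains all the maps
$$u_j^*(g^{-1}u_i')\cdot(gu_j')\otimes u_i^*\qquad(1\le i,j\le e).$$
The element $g$ induces a general isomorphism $\ker x\to\ker x'$, and $\bigwedge^pK^c$ is an irreducible $GL_c$-module. Hence all the scalars $u_j^*(g^{-1}u_i')$ are nonzero. The displayed maps therefore form a basis of $\operatorname{Hom}(E_1,E_2)$. ∎

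For $j=1,2$, choose $v_j\in V^*$ representing a direction at $x_j$ that is not tangent to $Y$. Choose also a linear projection $\mathrm{pr}_j:\bigwedge^pV\to E_j$. Define maps $Z\to E_j$ by
$$\mathrm{ev}_j^\varepsilon(\alpha)=\mathrm{pr}_j\,\alpha(x_j+\varepsilon v_j),\qquad \pi_j=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\mathrm{ev}_j^\varepsilon .$$
For $\varepsilon$ in a Zariski neighbourhood of $0$, the projection $\mathrm{pr}_j$ maps $E_{x_j+\varepsilon v_j}$ isomorphically onto $E_j$. So $\mathrm{ev}_j^\varepsilon$ is evaluation at $x_j+\varepsilon v_j$ in a local trivialization.

**Lemma 4.2.** *The map $(\mathrm{res}_Y,\pi_1,\pi_2):Z\to H^0(\mathcal E|_Y)\oplus E_1\oplus E_2$ is surjective.*

*Proof.* We use the usual argument for the regularity of products of ideal sheaves (compare [Si]). Let $\mathcal J$ be the product of the ideal sheaves of the four components of $Y$ and of the two points $x_1,x_2$.

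The ideal of a rational normal curve has a linear resolution starting in degree $2$. The ideal of a point and the bundle $\Omega^p(p)$ have linear resolutions starting in degree $1$. Tensoring these seven resolutions and twisting by $n$ gives a complex
$$\cdots\to\mathcal L_1\to\mathcal L_0\twoheadrightarrow\mathcal J\otimes\mathcal E,$$
where $\mathcal L_i$ is a sum of copies of $\mathcal O(n-11-i)$. This complex is exact away from the finite set where two of the six subschemes meet.

Since $n\ge10$, we have $H^{i+1}(\mathcal L_i)=0$ for all $i\ge0$. The homology sheaves have finite support, so they have no higher cohomology. Splitting the complex into short exact sequences gives $H^1(\mathcal J\otimes\mathcal E)=0$.

The ideal $\mathcal J^+=\mathcal I_Y\mathcal I_{x_1}\mathcal I_{x_2}$ contains $\mathcal J$, with quotient of finite length. So $H^1(\mathcal J^+\otimes\mathcal E)=0$, and $Z$ surjects onto $H^0(\mathcal E/\mathcal J^+\mathcal E)$. This space is an extension of $H^0(\mathcal E|_Y)$ by $\bigoplus_jN^*_{Y,x_j}\otimes E_j$, where $N^*_{Y,x_j}$ is the conormal space. On that subspace, $\pi_j$ is contraction of the $j$-th summand with the nonzero normal vector $v_j$. The lemma follows. ∎

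Define subspaces $F\subset W\subset W'\subset W^+$ of $Z^*$ by
$$F=\mathrm{ev}_{x_1}^*E_1^*,\qquad W=\mathrm{res}_Y^*H^0(\mathcal E|_Y)^*,\qquad W'=W\oplus\pi_2^*E_2^*,\qquad W^+=W'\oplus\pi_1^*E_1^*.$$
Their dimensions are $e$, $me$, $(m+1)e$ and
$$\ell:=(m+2)e\le4cne.$$

### The degeneration

Let $\mathcal T=\{tT_\Delta: t\in K,\ \Delta\text{ admissible}\}$. Given $T=tT_\Delta\in\mathcal T$, consider the $m+1$ points
$$\Gamma_\varepsilon=\Delta\cup\{x_1+t\varepsilon v_1,\ x_2+\varepsilon v_2\}.$$
Let $u_\varepsilon=(\mathrm{ev}_\Delta,\mathrm{ev}_1^{t\varepsilon})$ be evaluation at the first $m$ of them.

Since $\Delta$ is admissible, $u_0$ equals $\mathrm{res}_Y$ up to an isomorphism of the targets. Hence $\mathrm{ev}_{x_2}=\Theta u_0$ for a linear map $\Theta$, and the component of $\Theta$ on $E_1$ is $T_\Delta$. It follows that
$$\mathrm{ev}_2^\varepsilon=\Theta u_\varepsilon+\varepsilon y_\varepsilon,\qquad y_0=\pi_2-T\pi_1,\tag{4.1}$$
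where $y_\varepsilon:Z\to E_2$ depends polynomially on $\varepsilon$.

For general $\varepsilon$, evaluation at $\Gamma_\varepsilon$ equals $(u_\varepsilon,y_\varepsilon)$ up to an isomorphism of the targets. Thus, *for every $T\in\mathcal T$, evaluation at $m+1$ points specializes to the map*
$$(\mathrm{res}_Y,\ \pi_2-T\pi_1).\tag{4.2}$$
The first component does not depend on $T$.

## 5. Exact maximal rank

Assume $(*)$. Then $\rho\ge4\ell^2$. Put
$$N=3(\ell+1)e+2\ell.$$
Since $e\ge4$ and $\ell>4e$, we have $N+e+\ell<4e\ell$. Hence
$$(N+e+\ell)\,\ell<D.\tag{5.1}$$

**Lemma 5.1.** *Let $X$ be a sum of general translates of any number of copies of $F$, and of at most $N+e$ further subspaces of $W^+$. Let $\sigma$ be the sum of the dimensions of all the summands.*

(a) *If $\sigma\le D-e\ell$, the sum is direct.*

(b) *If $\sigma\ge D+e\ell$ and at least $e$ summands are translates of $W^+$, then $X=Z^*$.*

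*Proof.* The further summands are independent. Otherwise one of them would meet the sum of the others. By Lemma 3.1, adding $\ell-1$ general translates of $W^+$ to those others would then give $Z^*$. This contradicts (5.1).

So if the whole sum is not direct, some translate of $F$ meets the sum of the other summands. By Lemma 3.1, adding $e-1$ general translates of $W^+$ then gives $Z^*$. In particular $D\le\sigma+(e-1)\ell$, which proves (a).

For (b), remove $e-1$ translates of $W^+$. The dimensions of the remaining summands add up to more than $D$, so their sum is not direct. By the previous paragraph, restoring the $e-1$ translates gives $Z^*$. ∎

We also use the following classical fact about pencils of linear maps.

**Lemma 5.2.** *Let $\Phi,\Psi$ be linear maps with the same source and target. Suppose that $\Phi\alpha=0$, $\xi\Phi=0$ and $\xi\Psi\alpha\ne0$ for some vector $\alpha$ and covector $\xi$. Then $\operatorname{rank}(\Phi+t\Psi)>\operatorname{rank}\Phi$ for general $t$.*

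*Proof.* Border a largest invertible submatrix of $\Phi$ by the column $\alpha$ and the row $\xi$. In the corresponding minor of $\Phi+t\Psi$, the coefficient of $t$ is a nonzero multiple of $\xi\Psi\alpha$. ∎

The next proposition contains Theorem B(1), as the case with no auxiliary subspaces. The auxiliary subspaces are needed in Section 6.

**Proposition 5.3.** *Assume $(*)$. Fix a list of at most $e$ auxiliary subspaces of $W^+$, whose dimensions add up to $\sigma_0$. For every $r\ge0$, a sum of general translates of these subspaces and of $r$ copies of $F$ has dimension $\min\{\sigma_0+re,\ D\}$.*

*Proof.* Put $\sigma=\sigma_0+re$. Removing summands preserves directness, and adding summands preserves spanning. So we may assume $|\sigma-D|<e$. Since $\sigma_0\le e\ell$, inequality (5.1) gives $r\ge N(m+1)$.

Choose the following data generally:

- translates of the auxiliary subspaces;
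- $r-N(m+1)$ points;
- $N$ translates $(Y_i,\pi_1^i,\pi_2^i,\mathcal T_i)$ of the data of Section 4.

We may assume that Lemma 5.1 holds for these data for each of the finitely many ways of assigning one of $W,W',W^+$ to every index $i$.

For $T_i\in\mathcal T_i$, let $\Phi(T_1,\dots,T_N):Z\to K^\sigma$ be the map with these components:

- the restrictions of elements of $Z=Z^{**}$ to the translated auxiliary subspaces;
- the evaluations at the chosen points;
- the maps $(\mathrm{res}_{Y_i},\ \pi_2^i-T_i\pi_1^i)$ for $1\le i\le N$.

By (4.2) and semicontinuity, it suffices to choose the $T_i$ so that $\Phi$ has maximal rank.

Start with all $T_i=0$. Deleting $\ell+1$ of the components $\pi_2^i$ leaves a surjective map, by Lemma 5.1(a). So
$$\operatorname{rank}\Phi(0,\dots,0)\ge\sigma-(\ell+1)e.$$
We now change the $T_i$ one at a time, raising the rank at each step.

Suppose that $j$ indices have been used and that $\Phi$ still does not have maximal rank. Then $j<(\ell+1)e$. Choose $\alpha\ne0$ with $\Phi\alpha=0$, and $\xi\ne0$ with $\xi\Phi=0$. Let $\xi_i$ be the component of $\xi$ that is paired with $\pi_2^i-T_i\pi_1^i$.

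*Claim 1. We have $\pi_1^i\alpha=0$ for at most $j+\ell$ unused indices.*

Suppose there are $j+\ell+1$ such indices. Assign $W^+$ to them, $W'$ to the other unused indices, and $W$ to the used ones. The resulting sum annihilates $\alpha$. The dimensions of its summands add up to
$$\sigma+(j+\ell+1)e-je>D+e\ell.$$
By Lemma 5.1(b) the sum is $Z^*$. So $\alpha=0$, a contradiction.

*Claim 2. We have $\xi_i=0$ for at most $j+\ell$ unused indices.*

Suppose there are $j+\ell+1$ such indices. Assign $W$ to them, $W'$ to the other unused indices, and $W^+$ to the used ones. Then $\xi\Phi=0$ is a linear relation among the summands of the resulting sum. It is nontrivial, because each block of $\Phi$ is surjective by Lemma 4.2. But the dimensions of the summands add up to
$$\sigma-(j+\ell+1)e+je<D-e\ell.$$
This contradicts Lemma 5.1(a).

Since $N-j>2(j+\ell)$, some unused index $i$ has both $\pi_1^i\alpha\ne0$ and $\xi_i\neq0$. By Proposition 4.1, some $T\in\mathcal T_i$ satisfies $\xi_i(T\pi_1^i\alpha)\ne0$. By Lemma 5.2, setting $T_i=tT$ for general $t$ raises the rank.

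After at most $(\ell+1)e$ steps the rank is maximal. ∎

## 6. The middle Betti number

Let $c=2k$ and $p=k$. Then $e=\binom{2k}k$ is even, and $B_\varphi$ is a $(-1)^k$-symmetric form on $Z$.

**Proposition 6.1.** *Assume $(*)$. For general $\varphi$, the radical of $B_\varphi$ has dimension $1$ if $k$ and $D$ are both odd, and dimension $0$ otherwise.*

*Proof.* An alternating form has even rank, so the radical cannot be smaller than stated. It remains to find one $\varphi$ attaining the stated value.

**Step 1: reduction to a small space.** Choose $r=\lfloor\rho\rfloor-em$ general points, and $e$ general translates $(Y_i,\pi_1^i,\pi_2^i,\mathcal T_i)$ of the data of Section 4. By Proposition 5.3, the restriction map from $Z$ to these points and curves is surjective. Its kernel $H$ satisfies
$$\dim H=D-e\lfloor\rho\rfloor<e,\qquad\dim H\equiv D\pmod2.$$
Apply Proposition 5.3 again, with one copy of $W$ enlarged to $W\oplus\pi_j^*E_j^*$. The dimensions now add up to more than $D$, so the sum is $Z^*$. Thus *each of the maps $\pi_1^i$ and $\pi_2^i$ is injective on $H$.*

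**Step 2: a form on $H$.** For $T\in\mathcal T_i$, define a form on $H$ by
$$Q_{i,T}(\alpha,\beta)=\big\langle(\pi_2^i-T\pi_1^i)\alpha,\ (\pi_2^i-T\pi_1^i)\beta\big\rangle,$$
using the pairing (2.3) at the point $x_2^i$. We claim that some combination
$$Q=\sum_{i=1}^e\gamma_iQ_{i,T_i}$$
is nondegenerate if $k$ is even, and has radical of dimension at most $1$ if $k$ is odd.

We choose the terms in order. Suppose the sum of the first $i-1$ terms does not yet have this property. If $k$ is even, choose $\alpha=\beta\ne0$ in its radical. If $k$ is odd, choose linearly independent $\alpha,\beta$ in its radical.

The coefficient of $t$ in $Q_{i,tT}(\alpha,\beta)$ is $-L(T)$, where
$$L(T)=\langle\pi_2^i\alpha,T\pi_1^i\beta\rangle+\langle T\pi_1^i\alpha,\pi_2^i\beta\rangle.$$
This is a nonzero linear function on the full space $\operatorname{Hom}(E_{x_1^i},E_{x_2^i})$, by the injectivity in Step 1:

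- If $k$ is even, then $L(T)=2\langle\pi_2^i\alpha,T\pi_1^i\alpha\rangle$, and both $\pi_1^i\alpha$ and $\pi_2^i\alpha$ are nonzero.
- If $k$ is odd, then $\pi_1^i\alpha$ and $\pi_1^i\beta$ are independent. So some linear map $T$ kills $\pi_1^i\alpha$ and has $\langle\pi_2^i\alpha,T\pi_1^i\beta\rangle\ne0$.

By Proposition 4.1, $L$ is nonzero at some element of $\mathcal T_i$. Hence $Q_{i,T_i}(\alpha,\beta)\ne0$ for some $T_i\in\mathcal T_i$. By Lemma 5.2, adding a general multiple of $Q_{i,T_i}$ raises the rank.

Since $\dim H<e$, the process ends before the indices run out. We set the remaining $\gamma_i$ and $T_i$ equal to zero. This proves the claim.

**Step 3: realizing the form.** For each $i$, apply the degeneration (4.1) attached to $T_i$. Let $\Sigma_\varepsilon$ consist of the $r$ chosen points together with the first $m$ points of each $\Gamma^i_\varepsilon$. Let $u_\varepsilon:Z\to U$ now denote evaluation at $\Sigma_\varepsilon$, in the trivializations of Section 4. Then $u_0$ is surjective with kernel $H$. For $\varepsilon\ne0$ put
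$$\varphi(\varepsilon)=\varepsilon^{-4}\sum_{z\in\Sigma_\varepsilon}\varphi_z+\varepsilon^{-2}\sum_{i=1}^e\gamma_i\,\varphi_{x_2^i+\varepsilon v_2^i}.$$

Choose a projection $h:Z\to H$. The map $(u_\varepsilon,h):Z\to U\oplus H$ is invertible near $\varepsilon=0$. Define
$$\iota_\varepsilon:U\oplus H\to Z,\qquad\iota_\varepsilon(w,\eta)=(u_\varepsilon,h)^{-1}(\varepsilon^2w,\eta).$$
This map is regular at $\varepsilon=0$, and $\iota_0(w,\eta)=\eta$. By (4.1),
$$\varepsilon^{-2}u_\varepsilon\iota_\varepsilon(w,\eta)=w,\qquad \varepsilon^{-1}\mathrm{ev}_2^{i,\varepsilon}\iota_\varepsilon(w,\eta)=\varepsilon\,\Theta_iw+y^i_\varepsilon\iota_\varepsilon(w,\eta).$$
At $\varepsilon=0$, the last expression equals $(\pi_2^i-T_i\pi_1^i)\eta$.

By (2.3), the pullback $\iota_\varepsilon^*B_{\varphi(\varepsilon)}$ is therefore regular at $\varepsilon=0$. Its value there is the orthogonal sum of the perfect form $\bigoplus_{z\in\Sigma_0}\langle\ ,\ \rangle_z$ on $U$ and the form $Q$ on $H$. So for general $\varepsilon$,
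$$\operatorname{rank}B_{\varphi(\varepsilon)}\ge\dim U+\operatorname{rank}Q.$$
Step 2 and the congruence $\dim H\equiv D\pmod 2$ complete the proof. ∎

**Lemma 6.2.** *Let $2^a$ be the least power of two greater than $k$. Then $D$ is odd if and only if $2^a$ divides $n+k$.*

*Proof.* By (2.1), $D=\binom{n+2k}k\binom{n+k-1}k$. By Kummer's theorem, $D$ is odd exactly when $k$ shares no binary digit $1$ with $n-1$ and none with $n+k$.

If $2^a$ divides $n+k$, then $n-1\equiv(2^a-1)-k\pmod{2^a}$, and both conditions hold.

Conversely, suppose both conditions hold. By the first, $n+k-1$ has a $1$ in position $a-1$, the leading position of $k$. By the second, adding $1$ clears this digit. So all lower digits of $n+k-1$ are $1$, and $2^a$ divides $n+k$. ∎

## 7. The thresholds

Put $e_c=\binom c{\lfloor c/2\rfloor}$ and
$$f(n,c)=\binom{n+c-1}{c}\Big/(8cne_c)^2.$$
Since $\rho_p\ge\rho_c=\binom{n+c-1}c$, the inequality $f(n,c)\ge1$ implies $(*)$ for every $p$.

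**Lemma 7.1.** *We have $f(n,c)\ge1$ in each of the following cases:*

(a) *$4\le c\le100$ and $n\ge1000$;*

(b) *$c\ge100$ and $n\ge c+6\log_2c+18$.*

*Proof.* The function $f$ increases with $n$, because $f(n+1,c)/f(n,c)=n(n+c)/(n+1)^2$.

(a) We have $\binom{1003}4>10^{12}/24>192000^2$, so $f(1000,4)>1$. Since $e_{c+1}\le2e_c$,
$$\frac{f(1000,c+1)}{f(1000,c)}\ge\frac{4(1000+c)}{25(c+1)}>1\qquad(4\le c\le100).$$

(b) We use the standard bounds $e_c^2\le4^c/c$ and $\binom{2c-1}c\ge4^c/(4\sqrt c)$. For $n\le2c$, raising $n$ by one multiplies $\binom{n+c-1}c$ by at least $3/2$. Hence
$$f(c+j,c)\ge\frac{(3/2)^j}{1024\,c^{7/2}}\qquad(0\le j\le c).$$
Take $j=\lceil6\log_2c+18\rceil$, which is at most $c$. Since $(3/2)^6>2^{7/2}$ and $(3/2)^{18}>1024$, we get $f(c+j,c)\ge1$. ∎

**Proof of Theorem A(2).** If $n\ge n_0(d)$, then $(*)$ holds by Lemma 7.1. The result follows from Lemma 2.1, Proposition 6.1 and Lemma 6.2. ∎

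**Proof of Theorem B(2).** Define $n$ by $\binom{n+c-1}c\le r<\binom{n+c}c$. For $p=c$ the bundle has rank one, so the evaluation map has maximal rank. By (2.2) and Theorem B(1), it therefore suffices to show that $n\ge10$ and $f(n,c)\ge1$.

Let $c\ge100$ and $r\ge512c^34^c$. Then $r>\binom{2c}c$, so $n>c$. If $n\ge2c$, Lemma 7.1(b) applies. If $n<2c$, then
$$\binom{n+c-1}c=\frac n{n+c}\binom{n+c}c>\frac r2\ge256c^34^c\ge(8cne_c)^2.$$

For the finitely many $c$ with $4\le c<100$, Lemma 7.1(a) applies as soon as $r\ge\binom{999+c}c$. These cases are absorbed into the constant $C$. ∎
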